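\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\O{\mathcal{O}_F}
\def\X{\mathcal{X}}
\def\T{\mathcal{T}}
\def\D{\mathcal{D}}
\def\Perg{\mathcal{P}_{\mathrm{erg}}}
\def\GL{\mathrm{GL}}
\def\Mat{\mathrm{Mat}}
\def\Sym{\mathrm{Sym}}
\def\diag{\mathrm{diag}}
\def\supp{\mathrm{supp}}
\def\bk{\mathbf{k}}
\def\bh{\mathbf{h}}

\begin{document}

\title[Ergodic measures and normal forms of corners]{Ergodic measures on infinite non-Archimedean matrices via normal forms of corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-Archimedean local field with ring of integers $\mathcal{O}_F$. We give one short proof of the two theorems of Bufetov and Qiu that classify the ergodic measures on infinite matrices and on infinite symmetric matrices over $F$ under the actions associated with $\mathrm{GL}(\infty,\mathcal{O}_F)$. The normal forms of the corners of a matrix increase lexicographically, and their limit is the parameter of the ergodic measure. The main tools are the Cauchy--Binet formula and the convergence of a random walk on a finite group. In the symmetric case we also correct the topology on the space of parameters.
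\end{abstract}

\maketitle

\section{Introduction}

For several actions of infinite-dimensional groups, the ergodic probability measures can be listed explicitly. De Finetti's theorem is the oldest example. The unitarily invariant measures on infinite Hermitian matrices, described by Pickrell \cite{Pi} and by Olshanski and Vershik \cite{OV}, are another. Bufetov and Qiu \cite{BQ} obtained such lists for matrices and for symmetric matrices over a non-Archimedean field. The purpose of this paper is to derive both lists by a single elementary argument.

Let $F$ be a non-discrete non-Archimedean locally compact field, $\O$ its ring of integers, $\varpi$ a uniformizer and $q$ the order of $\O/\varpi\O$. Thus $|\varpi|=q^{-1}$. We put $\varpi^{\infty}=0$ and give $\Z\cup\{-\infty\}$ the order topology. The spaces $\Mat(\N,F)$ and $\Sym(\N,F)$ of infinite matrices and of infinite symmetric matrices carry the topology of entrywise convergence. With $\GL(\infty,\O)=\bigcup_n\GL(n,\O)$, the two actions are
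\begin{itemize}
\item[(M)] $\GL(\infty,\O)\times\GL(\infty,\O)$ on $\Mat(\N,F)$, by $M\mapsto g_1Mg_2^{-1}$;
\item[(S)] $\GL(\infty,\O)$ on $\Sym(\N,F)$, by $M\mapsto gMg^t$.
\end{itemize}
In case (S) the field is always non-dyadic, that is, $q$ is odd, and a non-square unit $\varepsilon$ is fixed. An invariant Borel probability measure is \emph{ergodic} if each invariant Borel set has measure $0$ or $1$. We write $\Perg$ for the space of ergodic measures with the weak topology.

\subsection{Ergodic measures on $\Mat(\N,F)$}
Let $X_i^{(n)},Y_i^{(n)},Z_{ij}$ be independent and Haar distributed on $\O$. Let $\Delta$ be the space of non-increasing sequences $\bk=(k_n)_{n\in\N}$ in $\Z\cup\{-\infty\}$, with the product topology. For $\bk\in\Delta$ with limit $k$, let $\mu_\bk$ be the law of
\[
\Big[\sum_{n:\,k_n>k}\varpi^{-k_n}X_i^{(n)}Y_j^{(n)}+\varpi^{-k}Z_{ij}\Big]_{i,j\in\N}.
\]

\begin{thm}[{\cite[Theorem 1.2]{BQ}}]\label{thm-mat}
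The correspondence $\bk\mapsto\mu_\bk$ maps $\Delta$ homeomorphically onto $\Perg(\Mat(\N,F))$.
\end{thm}

\subsection{Ergodic measures on $\Sym(\N,F)$}
Let $\Omega$ be the set of triples $\bh=(k;\bk,\bk')$ of the following kind. The first entry $k$ lies in $\Z\cup\{-\infty\}$. The other two are sequences of integers greater than $k$, each either finite (possibly empty) or tending to $-\infty$. The sequence $\bk$ is non-increasing and $\bk'$ is strictly decreasing. Let $\nu_\bh$ be the law of
\[
\Big[\sum_n\varpi^{-k_n}X_i^{(n)}X_j^{(n)}+\varepsilon\sum_n\varpi^{-k'_n}Y_i^{(n)}Y_j^{(n)}+\varpi^{-k}H_{ij}\Big]_{i,j\in\N},
\]
where $H_{ij}=H_{ji}=Z_{ij}$ for $i\le j$.

List the coefficients $\varpi^{-k_n}$ and $\varepsilon\varpi^{-k_n'}$ by non-increasing absolute value, placing $\varepsilon\varpi^{-\ell}$ after all copies of $\varpi^{-\ell}$. If the list is finite, continue it by repeating $\varpi^{-k}$. Call the resulting sequence $d(\bh)\in F^\N$. The \emph{coefficient topology} on $\Omega$ is that of coordinatewise convergence of $d(\bh)$. The \emph{product topology} is that of coordinatewise convergence of $k,\bk,\bk'$, finite sequences being padded with $-\infty$.

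\begin{thm}[{cf. \cite[Theorem 1.6]{BQ}}]\label{thm-sym}
Let $F$ be non-dyadic. The correspondence $\bh\mapsto\nu_\bh$ is a bijection of $\Omega$ onto $\Perg(\Sym(\N,F))$. It is continuous for the product topology, and it is a homeomorphism for the coefficient topology.
\end{thm}

In the arXiv version of \cite{BQ}, whose numbering we follow, the map is said to be a homeomorphism for the product topology. This needs the correction made above: for that topology the inverse map is discontinuous, as Remark~\ref{rem-top} shows.

\subsection{Earlier work}
The proof in \cite{BQ} follows the Vershik--Kerov ergodic method. It estimates the Fourier transforms of orbital measures, shows that they are asymptotically multiplicative, and obtains ergodicity from de Finetti's theorem. In case (S) it also evaluates a quadratic oscillatory integral by means of Gauss sums. Van Peski \cite{VP} gave a second proof that the ergodic measures in case (M) are indexed by $\Delta$, based on formulae for skew Hall--Littlewood polynomials. He identifies his measures with the $\mu_\bk$ by using \cite{BQ}, and he does not treat case (S). Assiotis \cite[\S2]{As} deduced from Theorem~\ref{thm-mat} that the ergodic decomposition in case (M) is governed by the limiting singular numbers of the corners. We proceed in the opposite order.

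\subsection{An outline of the argument}
There are three steps, the same in both cases.

\smallskip\noindent\emph{1) The parameter is read from the matrix.} Every finite matrix has a diagonal normal form. By the Cauchy--Binet formula, the normal forms of the corners of $M$ increase lexicographically. If $M$ is bounded, they therefore have a limit $\sigma(M)$, which is an invariant of $M$.

\smallskip\noindent\emph{2) The listed measures $\lambda_d$ depend continuously on their coefficient sequence $d$.} This holds because a long sum of independent rank one matrices is, modulo a power of $\varpi$, a random walk on a finite group.

\smallskip\noindent\emph{3) Every invariant measure $\mu$ equals $\int\lambda_{\sigma(M)}\,\mu(dM)$.} To see this, we multiply a large corner of $M$ on both sides by random rectangular matrices and compute the law of the product in two ways.

\smallskip
If $\mu$ is ergodic, then $\sigma$ is almost surely constant, and the classification follows. No Fourier transform, orbital integral, ergodic theorem or de Finetti theorem is used.

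Several ingredients are borrowed. Step 3 rests on the fact that a few independent uniform rows can be completed to an invertible matrix with high probability. This fact also underlies \cite[\S7]{BQ}; see \cite{Qi} as well. The scheme of that step, a total variation bound followed by a monotone limit, was used for invariant random \emph{sequences} over $F$ by Evans and Raban \cite{ER}, after Diaconis and Freedman \cite{DF}. The normal forms and their uniqueness are classical; see \cite[\S\S91--92]{OM} for case (S). Step 1 is a one-sided version of that uniqueness. Ergodicity is checked by the usual argument for the Hewitt--Savage law \cite{HS}.

\subsection{Organization of the paper}
In \S\ref{sec-pre} we set up a notation common to the two cases. Step 1 occupies \S\ref{sec-nf}. Invariance and ergodicity are proved in \S\ref{sec-erg}, continuity and uniqueness of the parametrization in \S\ref{sec-cont}. Step 3 and the proofs of the two theorems are in \S\ref{sec-end}.

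\section{Preliminaries}\label{sec-pre}

\subsection{Conventions}
Let $\X$ be $\Mat(\N,F)$ in case (M) and $\Sym(\N,F)$ in case (S). Let $\X(\O)$ be its compact subgroup of matrices with entries in $\O$. Finite matrices are padded with zeros and regarded as infinite ones. We write $M^{[n]}$ for the upper left $n\times n$ corner of $M$, put $\|M\|=\sup_{i,j}|M_{ij}|$, and call $M$ \emph{bounded} if $\|M\|<\infty$.

A \emph{pair} $(A,B)$ consists of two matrices, or two column vectors, of the same size with entries in $\O$. \emph{In case \textup{(S)} we always require $B=A$.} The pairs of a given size form a compact additive group, and a \emph{uniform pair} is a Haar distributed one. Let $G_n$ be the group of pairs of elements of $\GL(n,\O)$, and let $G=\bigcup_nG_n$. In both cases the transformations to be studied are
\[
M\mapsto gMh^t,\qquad (g,h)\in G .
\]
They preserve $\|M\|$.

Let $\pi_r(M)$ be the corner $M^{[r]}$ with its entries taken modulo $\varpi^r\O$. The fibres of the additive maps $\pi_r$, $r\in\N$, will be called \emph{cells}. Cells are open and closed, and every open subset of $\X$ is a countable disjoint union of cells. Hence a probability measure is determined by its values on cells. By Fatou's lemma and the portmanteau theorem, weak convergence of probability measures is equivalent to convergence on every cell.

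\subsection{The space of parameters}
Put $\T=\{0\}\cup\varpi^\Z$ in case (M), and $\T=\{0\}\cup\varpi^\Z\cup\varepsilon\varpi^\Z$ in case (S). Order $\T$ by absolute value, breaking ties by $\varepsilon\varpi^{\ell}\prec\varpi^{\ell}$. Let $\D$ be the set of non-increasing sequences $d=(d_j)_{j\in\N}$ in $\T$ in which no element of $\varepsilon\varpi^\Z$ is repeated. (In case (M) the last condition is void.) Thus
\begin{equation}\label{gap}
d_j\in\varepsilon\varpi^\Z\quad\text{implies}\quad|d_{j+1}|<|d_j| .
\end{equation}
Every $d\in\D$ has a limit $d_\infty$. Either $d_\infty=0$, or $d_j=d_\infty\in\varpi^\Z$ for all large $j$.

We give $\D$ the lexicographic order, again written $\preceq$, and the topology of coordinatewise convergence. The non-zero points of $\T$ are isolated and $\D$ is closed in $F^\N$. Consequently each set $\{d\in\D:|d_1|\le t\}$ is compact.

\subsection{Diagonalization}
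Recall that in case (S), by Hensel's lemma, a unit is a square exactly when its residue is a square. Every element of $F$ is then the product of an element of $\T$ and the square of a unit.

\begin{lem}\label{lem-diag}
For every $n\times n$ matrix $C\in\X$ there are $(g,h)\in G_n$ and $d\in\D$ such that $gCh^t=\diag(d)$.
\end{lem}

\begin{proof}
Let $C\neq0$. We first arrange that $|C_{11}|=\|C\|$. In case (M) it suffices to permute rows and columns. In case (S), if no diagonal entry has absolute value $\|C\|$, choose $i,j$ with $|C_{ij}|=\|C\|$ and add the $j$-th row and column to the $i$-th. The new diagonal entry $C_{ii}+2C_{ij}+C_{jj}$ has absolute value $\|C\|$, and we may now permute.

Subtracting $\O$-multiples of the first row and column clears the rest of the first column and row. By induction $C$ becomes diagonal, and a diagonal element of $G_n$ brings its entries into $\T$.

In case (S), the subsets $\{x^2\}$ and $\{\varepsilon-y^2\}$ of the residue field both have $(q+1)/2$ elements, so they meet. Hence some $x^2+y^2$ with $x,y\in\O$ is a non-square unit. After rescaling, $x^2+y^2=\varepsilon$. Then $u=\left(\begin{smallmatrix}x&y\\-y&x\end{smallmatrix}\right)$ lies in $\GL(2,\O)$ and $uu^t=\diag(\varepsilon,\varepsilon)$. So two diagonal entries $\varepsilon\varpi^\ell$ can always be replaced by two entries $\varpi^\ell$. It remains to sort the diagonal.
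\end{proof}

\section{The normal form of an infinite matrix}\label{sec-nf}

For $d\in\D$, let $\Sigma(d)$ be the closure in $\X$ of the set of finite sums $\sum_{j=1}^nd_jx_jy_j^t$, where the $(x_j,y_j)$ are pairs of vectors in $\O^\N$.

\begin{lem}[Comparison]\label{lem-comp}
If $d,e\in\D$ and $\diag(e)\in\Sigma(d)$, then $e\preceq d$.
\end{lem}

\begin{proof}
Suppose that $e\succ d$, and let $r$ be the first index at which they differ. Then $e_r\succ d_r$, so $p=e_1\cdots e_r\ne0$. Since the determinant is continuous, one of the finite sums above has an $r\times r$ corner with determinant in $p(1+\varpi\O)$. By the Cauchy--Binet formula this reads
\begin{equation}\label{CB}
\sum_{I\subset\{1,\dots,n\},\ \#I=r}a_Ib_I\prod_{j\in I}d_j\ \in\ p(1+\varpi\O).
\end{equation}
Here $a_I,b_I\in\O$ are the determinants formed by the first $r$ coordinates of $(x_j)_{j\in I}$ and of $(y_j)_{j\in I}$. In case (S) we have $a_I=b_I$.

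Each term has absolute value at most $|d_1\cdots d_r|$, whence $|e_r|\le|d_r|$. Since $e_r\succ d_r$, we must be in case (S), with $e_r\in\varpi^\Z$ and $d_r=\varepsilon e_r$. By \eqref{gap}, every term with $I\neq I_0=\{1,\dots,r\}$ then has absolute value less than $|p|$. Dividing \eqref{CB} by $p$ gives $\varepsilon a_{I_0}^2\equiv1\pmod\varpi$. This is impossible, because the residue of $\varepsilon$ is not a square.
\end{proof}

\begin{prop}\label{prop-nf}
The sequence $d$ in Lemma~\ref{lem-diag} is unique. Denote it by $\sigma(C)$. For every $M\in\X$ we have $|\sigma(M^{[n]})_1|=\|M^{[n]}\|$ and
\[
\sigma(M^{[1]})\preceq\sigma(M^{[2]})\preceq\cdots .
\]
If $M$ is bounded, then $\sigma(M)=\lim_n\sigma(M^{[n]})$ exists in $\D$. On the set of bounded matrices, $\sigma$ is Borel and $G$-invariant.
\end{prop}

\begin{proof}
Let $C'=ACB^t$ for a pair $(A,B)$ of finite matrices, and let $e$ and $d$ be given by Lemma~\ref{lem-diag} for $C'$ and $C$. Then $\diag(e)=A'\diag(d)B'^{\,t}$ for another such pair. Expanding along the columns of $A'$ and $B'$ shows that $\diag(e)\in\Sigma(d)$, so $e\preceq d$. The choice $C'=C$ gives uniqueness, and the choice $C'=M^{[n]}$, $C=M^{[n+1]}$ gives monotonicity. The formula for $\|M^{[n]}\|$ holds because $G$ preserves norms.

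A bounded non-decreasing sequence in $\T$ is eventually constant. So for bounded $M$ the first coordinate of $\sigma(M^{[n]})$ stabilizes. From then on the second coordinate is non-decreasing and stabilizes in turn, and so on.

On $n\times n$ matrices, $\sigma$ has countably many fibres, each a compact $G_n$-orbit. Hence $M\mapsto\sigma(M^{[n]})$ is Borel and $G_n$-invariant. The limit is therefore Borel and $G$-invariant.
\end{proof}

\section{Invariance and ergodicity}\label{sec-erg}

Let $(X_j,Y_j)$, $j\in\N$, be uniform pairs of vectors in $\O^\N$, and let $Z$ be Haar distributed on $\X(\O)$, all of them independent. Put $W_j=X_jY_j^t$. For $d\in\D$, let $\lambda_d$ be the law of
\begin{equation}\label{def-M}
M_d=\sum_{j:\,d_j\ne d_\infty}d_jW_j+d_\infty Z .
\end{equation}
The series is finite or converges uniformly. Adding finitely many terms $d_\infty W_j$ to $d_\infty Z$ does not change its law, by the translation invariance of Haar measure. Hence, for every $J$,
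\begin{equation}\label{split}
M_d\overset{\mathrm{law}}{=}\sum_{j\le J}d_jW_j+R,\qquad\|R\|\le|d_{J+1}|,
\end{equation}
where $R$ is independent of $W_1,\dots,W_J$.

\begin{prop}\label{prop-erg}
Each $\lambda_d$ is invariant and ergodic.
\end{prop}

\begin{proof}
An element $(g,h)\in G$ replaces $(X_j,Y_j)$ by $(gX_j,hY_j)$ and $Z$ by $gZh^t$. These are continuous automorphisms of compact groups, so they preserve Haar measure. This proves invariance.

Let $E$ be an invariant Borel set and let $\eta>0$. Choose $n$ and a Borel set $E'$ depending only on $M^{[n]}$ such that $\lambda_d(E\triangle E')<\eta$. Let $E''$ be the image of $E'$ under the element of $G$ that exchanges the rows, and the columns, numbered $i$ and $n+i$ for all $i\le n$. Then $\lambda_d(E\triangle E'')<\eta$ too. By \eqref{def-M}, disjoint principal blocks of $M_d$ are independent, so $\lambda_d(E'\cap E'')=\lambda_d(E')^2$. It follows that $|\lambda_d(E)-\lambda_d(E)^2|<4\eta$. Thus $\lambda_d(E)\in\{0,1\}$.
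\end{proof}

\begin{lem}\label{lem-entry}
For every $d\in\D$ we have $\lambda_d\{M:|M_{11}|\ge|d_1|\}\ge q^{-2}$.
\end{lem}

\begin{proof}
By \eqref{split} with $J=1$, the entry $M_{11}$ is distributed as $d_1(w+\rho)$, where $w=(W_1)_{11}$ and $\rho\in\O$ is independent of $w$. The residue of $w$ takes each of the values $0$ and $1$ with probability at least $q^{-2}$. Whatever $\rho$ is, one of these two values makes $w+\rho$ a unit.
\end{proof}

\section{Continuity and uniqueness of the parametrization}\label{sec-cont}

We use the following standard fact. If the step distribution of a random walk on a finite abelian group charges $0$ and its support generates the group, then the walk converges in total variation to the uniform distribution. Indeed, some convolution power of the step distribution charges every element. It therefore dominates a positive multiple of the uniform distribution, and the convergence is geometric.

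\begin{prop}\label{prop-cont}
The map $d\mapsto\lambda_d$ is continuous.
\end{prop}

\begin{proof}
Let $d^{(m)}\to d$ and fix $r$. We must show that $\pi_r(M_{d^{(m)}})$ converges in law to $\pi_r(M_d)$.

\smallskip\noindent\textbf{Case 1:} $d_\infty=0$. Choose $J$ with $|d_{J+1}|\le q^{-r}$. For large $m$ we have $|d_j^{(m)}-d_j|\le q^{-r}$ for all $j\le J+1$. By \eqref{split}, the two laws are then equal.

\smallskip\noindent\textbf{Case 2:} $d_\infty\ne0$. Let $J$ be the number of terms $d_j\neq d_\infty$, and put $V=\pi_r(\sum_{j\le J}d_jW_j)$. Then $\pi_r(M_d)$ is the sum of $V$ and an independent uniform element of the finite group $\Gamma=\pi_r(d_\infty\X(\O))$.

Consider the random walk on $\Gamma$ with steps $\pi_r(d_\infty W_j)$, $j>J$. Its step distribution charges $\pi_r(d_\infty xy^t)$ for every pair $(x,y)$, and in particular charges $0$. These elements generate $\Gamma$. In case (M) this is clear, since every matrix over $\O$ with one non-zero entry has the form $xy^t$. In case (S) it follows from
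\[
xz^t+zx^t=(x+z)(x+z)^t-xx^t-zz^t
\]
and the fact that $2$ is a unit. Hence the total variation distance $\eta_N$ between the walk after $N$ steps and the uniform distribution tends to $0$.

Fix $N\geq1$. For large $m$ we have $d_j^{(m)}=d_j$ for all $j\le J+N$. By \eqref{split}, $\pi_r(M_{d^{(m)}})$ is then distributed as a sum of three independent terms: $V$, the walk after $N$ steps, and a random element of $\Gamma$. Adding an independent element of $\Gamma$ cannot increase the distance to the uniform distribution. So the laws of $\pi_r(M_{d^{(m)}})$ and $\pi_r(M_d)$ are within $\eta_N$ of each other for large $m$. Now let $N\to\infty$.
\end{proof}

\begin{prop}\label{prop-inj}
If $\lambda_d=\lambda_e$, then $d=e$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem-comp} and symmetry, it suffices to show that, for all $d\in\D$,
\[
\diag(d)\in\supp\,\lambda_d\subset\Sigma(d).
\]
The matrix $M_d$ is a continuous function of $((X_j,Y_j)_{j\in\N},Z)$, whose law has full support. It equals $\diag(d)$ when $X_j=Y_j$ is the $j$-th coordinate vector and $Z$ is a suitable diagonal matrix of zeros and ones. This gives the first relation. The measures $\lambda_{(d_1,\dots,d_n,0,0,\dots)}$ are carried by the closed set $\Sigma(d)$, and they converge to $\lambda_d$ by Proposition~\ref{prop-cont}. This gives the second.
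\end{proof}

\section{The completion of the classification}\label{sec-end}

\subsection{Decomposition of invariant measures}

\begin{lem}\label{lem-sample}
Let $\mu$ be an invariant probability measure on $\X$, let $r\le n$, and let $E$ be a Borel set depending only on $M^{[r]}$. Then
\[
\Big|\mu(E)-\int\lambda_{\sigma(M^{[n]})}(E)\,\mu(dM)\Big|\le2q^{r-n}.
\]
\end{lem}

\begin{proof}
Let $M$ have law $\mu$, and let $(A,B)$ be an independent uniform pair of $r\times n$ matrices. We compute the probability that $AM^{[n]}B^t\in E$ in two ways.

First fix $M$ and write $M^{[n]}=g\,\diag(d)\,h^t$, with $d=\sigma(M^{[n]})$ and $(g,h)\in G_n$. The pair $(Ag,Bh)$ is again uniform. So $AM^{[n]}B^t$ is distributed as the $r\times r$ corner of $\sum_{j\le n}d_jW_j=M_d$. The probability therefore equals the integral in the statement.

Now fix $(A,B)$, and suppose that $A$ and $B$ have rank $r$ modulo $\varpi$. Then they are the first $r$ rows of some $(g,h)\in G_n$, and $AM^{[n]}B^t=(gMh^t)^{[r]}$. By invariance, the conditional probability is exactly $\mu(E)$. Modulo $\varpi$, the $i$-th row of $A$ lies in the span of the preceding rows with probability at most $q^{i-1-n}$, and the same holds for $B$. So the rank condition fails with probability at most $2\sum_{i\le r}q^{i-1-n}\le2q^{r-n}$.
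\end{proof}

\begin{thm}\label{thm-dec}
Every invariant probability measure $\mu$ on $\X$ is carried by the bounded matrices, and
\begin{equation}\label{dec}
\mu=\int\lambda_{\sigma(M)}\,\mu(dM).
\end{equation}
\end{thm}

\begin{proof}
The unbounded matrices form an invariant Borel set. If it had positive measure, conditioning on it would give an invariant probability measure $\mu'$ under which $\|M^{[n]}\|\to\infty$ almost surely. By Lemmas~\ref{lem-sample} and~\ref{lem-entry}, for all $t>0$ and all $n$,
\[
\mu'\{|M_{11}|>t\}\ge q^{-2}\mu'\{\|M^{[n]}\|>t\}-2q^{1-n}.
\]
Letting $n\to\infty$ and then $t\to\infty$ gives $0\ge q^{-2}$, which is absurd.

Let $E$ be a cell. For bounded $M$, Propositions~\ref{prop-nf} and~\ref{prop-cont} give $\lambda_{\sigma(M^{[n]})}(E)\to\lambda_{\sigma(M)}(E)$. By Lemma~\ref{lem-sample} and dominated convergence, the two sides of \eqref{dec} agree on $E$.
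\end{proof}

\subsection{The parametrization is a homeomorphism}

\begin{thm}\label{thm-main}
In both cases, $d\mapsto\lambda_d$ maps $\D$ homeomorphically onto $\Perg(\X)$.
\end{thm}

\begin{proof}
By Propositions~\ref{prop-erg}, \ref{prop-cont} and~\ref{prop-inj}, the map is a continuous injection into $\Perg(\X)$. Let $\mu$ be ergodic. Each coordinate of $\sigma$ is an invariant Borel function with countably many values, so it is $\mu$-almost surely constant. Thus $\sigma(M)=d$ almost surely for some $d\in\D$, and \eqref{dec} gives $\mu=\lambda_d$.

Both spaces are metrizable, so the continuity of the inverse can be checked on sequences. Suppose that $\lambda_{d^{(m)}}$ converges weakly to $\lambda_d$. Choose $t>0$ such that the open and closed set $\{|M_{11}|>t\}$ has $\lambda_d$-measure less than $q^{-2}$. The same bound holds for $\lambda_{d^{(m)}}$ when $m$ is large, and then $|d^{(m)}_1|\le t$ by Lemma~\ref{lem-entry}. Hence the $d^{(m)}$ stay in a compact set. Every limit point $e$ satisfies $\lambda_e=\lambda_d$, so $e=d$. Therefore $d^{(m)}\to d$.
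\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-mat}]
In case (M), the map $\bk\mapsto d=(\varpi^{-k_j})_{j\in\N}$ is a homeomorphism of $\Delta$ onto $\D$, and $\mu_\bk=\lambda_d$. Apply Theorem~\ref{thm-main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sym}]
In case (S), the map $\bh\mapsto d(\bh)$ is a bijection of $\Omega$ onto $\D$. Its inverse reads $k$ from $d_\infty=\varpi^{-k}$, and reads $\bk,\bk'$ from the terms $d_j\ne d_\infty$. Moreover $\nu_\bh=\lambda_{d(\bh)}$. So Theorem~\ref{thm-main} gives the bijection, and the homeomorphism for the coefficient topology.

Suppose that $\bh^{(m)}\to\bh=(k;\bk,\bk')$ in the product topology, and fix an integer $\ell\ge k$. For large $m$ we have $k^{(m)}\le\ell$, and the two sequences of $\bh^{(m)}$ have the same terms greater than $\ell$ as those of $\bh$. If $k\in\Z$, then also $k^{(m)}=k$ for large $m$, and taking $\ell=k$ shows that $\bh^{(m)}=\bh$. If $k=-\infty$, we obtain $|d(\bh^{(m)})_j-d(\bh)_j|\le q^\ell$ for all $j$ and large $m$, where $\ell$ is arbitrary. In either case $d(\bh^{(m)})\to d(\bh)$, and so $\nu_{\bh^{(m)}}$ converges to $\nu_\bh$.
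\end{proof}

\begin{rem}\label{rem-top}
Let $\bh^{(m)}=(-\infty;(0,\dots,0),\emptyset)$, with $m$ zeros, and let $\bh=(0;\emptyset,\emptyset)$. Then
\[
d(\bh^{(m)})=(\underbrace{1,\dots,1}_m,0,0,\dots)\longrightarrow(1,1,\dots)=d(\bh).
\]
Hence $\nu_{\bh^{(m)}}$ converges weakly to $\nu_\bh$, the Haar measure on $\Sym(\N,\O)$. But the first coordinate of $\bh^{(m)}$ is always $-\infty$, while that of $\bh$ is $0$. So $\nu_\bh\mapsto\bh$ is not continuous for the product topology on $\Omega$.
\end{rem}

\end{document}
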